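\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Unirationality of Kuga varieties of genus two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

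\begin{document}

\begin{abstract}
We determine the characteristics in which all fiber powers of the universal principally polarized abelian surface are unirational: they are two, three, and five.
In every other characteristic, only finitely many of these fiber powers are uniruled.
As an application, for $p\leq 5$, we show that $p$ divides every eigenvalue of $T(p)$ on Siegel cusp forms of degree two, level one, and cohomological weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{Kuga variety} $X_{g,n}$ is the coarse moduli space of principally polarized abelian varieties $A$ of dimension $g$ together with a point of $A^n$.
For example, $X_{1,n}$ is birational to the moduli space $M_{1,n+1}$ of pointed curves of genus one.

Over the complex numbers, Siegel cusp forms of weight $g+n+1$ give canonical forms on $X_{g,n}$ (see Ma \cite{Ma}).
In particular, Igusa's cusp form of weight ten shows that $X_{2,n}$ is not uniruled for $n\geq 7$.

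In characteristic $p>0$, canonical forms do not prevent unirationality, as Shioda's examples \cite{Shi} show.
Building on Ekedahl \cite{Eke} and Esnault \cite{Esn}, Sawin \cite{Saw} used eigenvalues of Frobenius instead, and proved that $M_{1,n}$ is not uniruled for $n\geq p\geq 11$.
He asked whether, in some characteristic, $M_{1,n}$ is uniruled or unirational for infinitely many $n$ \cite[Question 3.3]{Saw}.
He also asked for a geometric explanation of the divisibility of Hecke eigenvalues by small primes.

In this paper, we settle the corresponding problem for abelian surfaces in every characteristic.

\begin{thm}\label{main}
Let $p$ be a prime. Then the following hold in characteristic $p$.
\begin{enumerate}
\item[\textup{(1)}] If $p\leq 5$, then $X_{2,n}$ is unirational over $\FF_p$ for every $n$.
\item[\textup{(2)}] If $p\geq 7$, then $X_{2,n}$ is not uniruled for $n\geq \max\{11,(p-3)/2\}$.
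\end{enumerate}
\end{thm}

The borderline case is $p=5$.
There we place the general curve of genus two in a pencil $F(x,v)=s$, where $F$ becomes a sum of two polynomials in one variable after a linear change of coordinates.
Both polynomials define supersingular Artin--Schreier curves.

\begin{rem}
The Jacobian of a curve of genus two is birational to its symmetric square.
Hence $X_{2,n}$ is birational to the quotient of $M_{2,2n}$ by the group generated by $n$ disjoint transpositions.
We do not decide whether $M_{2,2n}$ itself is unirational for large $n$ when $p=5$.
\end{rem}

Sawin's obstruction to uniruledness lies in the middle cohomology, to which scalar-valued Siegel forms contribute.
For $p=7$ and $13$, we use a vector-valued form, which contributes to a lower degree.
Our second theorem extends the obstruction to these degrees.

\begin{thm}\label{obstruction}
Let $g,n\geq 1$, and suppose that $X_{g,n}$ is uniruled in characteristic $p$.
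Then every eigenvalue of the geometric Frobenius on $H^j(X_{g,n}\otimes\overline{\FF}_p,\overline{\QQ}_\ell)$ is divisible by $p$ for $j>g(g+1)/2$.
\end{thm}

The contents of the sections are as follows.
Section \ref{sec:pre} collects facts on Artin--Schreier curves, eigenvalues of Frobenius, and Siegel modular forms.

In Section \ref{sec:uni}, we prove Theorem \ref{main} (1).
We show that one new point of a geometrically simple abelian variety over a generic Artin--Schreier extension makes all its fiber powers unirational.
To find such a point, we dominate a surface by a product of curves.
This way of producing points is due to Berger \cite{Ber} for Kummer extensions and to Pries and Ulmer \cite{PU} for Artin--Schreier extensions.

In Section \ref{sec:non}, we prove Theorem \ref{obstruction} by letting integer matrices act on a rational quotient of $X_{g,n}$.
We then deduce Theorem \ref{main} (2) and the application to Hecke eigenvalues.

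\begin{notation}
We fix distinct primes $p$ and $\ell$, and put $k=\overline{\FF}_p$.
A variety over a field $K$ is \textit{unirational} if its function field embeds over $K$ into a purely transcendental extension of $K$.
No separability is required, either here or for uniruledness, which is always meant over $k$.
Divisibility of algebraic numbers is taken in the ring of algebraic integers.
We also write:
\begin{itemize}
\item $K^{\mathrm{perf}}$ and $\overline{K}$ for the perfect closure and an algebraic closure of $K$;
\item $\cA_g$ for the moduli stack of principally polarized abelian varieties of dimension $g$;
\item $M_{\QQ}=M\otimes\QQ$ for an abelian group $M$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Artin--Schreier curves}

Let $L$ be an algebraically closed field of characteristic $p$.
Suppose that $\varphi\in L[\xi]$ is congruent, modulo polynomials of the form $h^p-h$, to a polynomial of degree $d$ prime to $p$.
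We write $D_\varphi$ for the smooth projective model of $z^p-z=\varphi(\xi)$.
It is irreducible of genus $(p-1)(d-1)/2$.

The next lemma goes back to van der Geer and van der Vlugt \cite{GV}.

\begin{lem}\label{supersingular}
Suppose that $p$ is odd and that every exponent occurring in $\varphi$ has the form $p^i$ or $p^i+p^j$.
Then $\Jac(D_\varphi)$ is supersingular.
\end{lem}

\begin{proof}
The supersingular locus in a family is closed, so after spreading out we may assume that $\varphi\in\FF_q[\xi]$.
The trace of $\varphi$ is a polynomial function of degree at most two on the $\FF_p$-vector space $\FF_{q^m}$.
After diagonalizing its quadratic part, each associated character sum is a product of sums over $\FF_p$, all divisible by $\sqrt{p}$.
Hence the sum of the $m$-th powers of the eigenvalues of Frobenius on $H^1(D_\varphi)$ is divisible by $q^{m/2}$ for all $m$.
It follows that all slopes are at least $1/2$, and so they equal $1/2$ by duality.
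\end{proof}

A supersingular abelian variety over $L$ is isogenous to a power of a supersingular elliptic curve \cite[Theorem 4.2]{Oor}.
Thus, for two such varieties $J_1$ and $J_2$, the group $\Hom(J_1,J_2)$ has rank $4\dim J_1\dim J_2$.

\subsection{Eigenvalues of Frobenius}

In this subsection, $U$ and $U'$ are quasi-projective varieties over $k$ which are quotients of smooth varieties by finite groups.
Their $\ell$-adic cohomology satisfies Poincar\'e duality.

\begin{defn}
Choose a model of $U$ over a finite field $\FF_q$.
We denote by $H^j(U)_{<1}\subset H^j(U,\overline{\QQ}_\ell)$ the sum of the generalized eigenspaces of the geometric Frobenius for the eigenvalues not divisible by $q$.
It is independent of the model and functorial in $U$.
\end{defn}

\begin{lem}\label{slope}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] Restriction to a dense open subset is an isomorphism on $H^j(-)_{<1}$.
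\item[\textup{(2)}] A dominant morphism $U'\to U$ induces an injection on $H^j(-)_{<1}$.
\item[\textup{(3)}] We have $H^j(U\times\Aff^1)_{<1}=H^j(U)_{<1}$.
\item[\textup{(4)}] We have $H^j(U)_{<1}=0$ for $j>\dim U$.
\end{enumerate}
In particular, if $U$ is unirational, then $H^j(U)_{<1}=0$ for $j>0$.
\end{lem}

\begin{proof}
Assertion (1) is the Poincar\'e dual of \cite[Proposition 1.2]{Saw}.
For (2), we shrink $U$, choose a subvariety of $U'$ which is finite and flat over $U$, and use the trace map.
Assertion (3) is homotopy invariance.
Assertion (4) follows from (1) and Artin's vanishing theorem on an affine open subset.
\end{proof}

\subsection{Kuga varieties and Siegel modular forms}

Fix $N\geq 3$ prime to $p$.
The moduli scheme $\cA_{g,N}$ over $k$ with symplectic level $N$ structure is smooth and irreducible \cite[Chapter IV]{FC}.
The variety $X_{g,n}\otimes k$ is the quotient by $\mathrm{Sp}_{2g}(\ZZ/N\ZZ)$ of the $n$-th fiber power of its universal abelian scheme.
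The geometric generic fiber of this abelian scheme is ordinary.
Its endomorphism ring is $\ZZ$, since its $\ell$-adic monodromy is the full symplectic group.
In particular, it is simple.

Let $\VV$ be the local system on $\cA_2$ given by $H^1$ of the fibers.
For $l\geq m\geq 0$, let $\VV_{l,m}$ be the direct summand of highest weight $(l,m)$ in $(\bigwedge^2\VV)^{\otimes m}\otimes\VV^{\otimes(l-m)}$.

\begin{thm}[{\cite{Wei} and \cite[Theorem 2.1]{Pet}}]\label{Petersen}
Let $F$ be a cuspidal Hecke eigenform for $\mathrm{Sp}_4(\ZZ)$ of weight $\mathrm{Sym}^{l-m}\otimes\det^{m+3}$, and let $\lambda_F(p)$ be its eigenvalue for $T(p)$.
Then the following numbers are eigenvalues of Frobenius on $H^3_c(\cA_2\otimes k,\VV_{l,m})$.
\begin{enumerate}
\item[\textup{(1)}] If $F$ is not a Saito--Kurokawa lift, the four reciprocal roots of its spinor Euler factor at $p$. Their sum is $\lambda_F(p)$, and they are permuted by $\alpha\mapsto p^{l+m+3}/\alpha$.
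\item[\textup{(2)}] If $F$ is the Saito--Kurokawa lift of an elliptic eigenform $f$ of weight $2m+4$, with $l=m$ odd, the two roots of $T^2-a_p(f)T+p^{2m+3}$.
\end{enumerate}
\end{thm}

The cited results are stated over $\overline{\QQ}$.
They pass to $k$ by means of the toroidal compactifications of \cite[Chapters IV and VI]{FC}.
Recall that every elliptic cuspidal eigenform of level one and weight $2m+4$ with $m$ odd has a Saito--Kurokawa lift $F$, and that
\begin{equation}\label{eq:SK}
\lambda_F(p)=a_p(f)+p^{m+1}+p^{m+2}.
\end{equation}

\begin{lem}\label{Hecke}
In the situation of Theorem \ref{Petersen}, suppose that $p$ does not divide $\lambda_F(p)$.
Then $H^{l+m+3}(X_{2,n})_{<1}\neq 0$ for all $n\geq l$.
\end{lem}

\begin{proof}
By Poincar\'e duality, the numbers listed in Theorem \ref{Petersen} also occur in $H^3(\cA_2\otimes k,\VV_{l,m})$.
At least one of them is not divisible by $p$; in case (2) this follows from \eqref{eq:SK}.
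For $n\geq l$, the K\"unneth formula shows that $\VV_{l,m}$ is a direct summand of the relative cohomology in degree $l+m$ of the $n$-th fiber power.
The Leray spectral sequence of an abelian scheme degenerates, which gives the assertion.
\end{proof}

\section{Unirationality in characteristic two, three, and five}\label{sec:uni}

This section is devoted to Theorem \ref{main} (1).

\subsection{Reduction to Artin--Schreier extensions}

Let $K$ be a perfect field of characteristic $p$, let $s$ and $u$ be independent variables, and put $L=\overline{K(u)}$.
We consider the cyclic extension $L(w)/L(s)$ defined by
\[
w^p-w=us.
\]

\begin{defn}
Let $A$ be an abelian variety over $K(s)$.
A \textit{new point} of $A$ is a point of infinite order in $A(L(w))$ whose trace to $A(L(s))$ is zero.
\end{defn}

\begin{lem}\label{moving}
The coordinates of a new point are not all algebraic over $K(s)$.
\end{lem}

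\begin{proof}
We claim that $\overline{K}(s)$ is algebraically closed in $L(w)$.
It is algebraically closed in $L(s)$, and $L(w)/L(s)$ has prime degree.
Hence, if the claim failed, this extension would be the base change of an extension of $\overline{K}(s)$.
The group generated by the Artin--Schreier class of $us$ would then be stable under $\Aut(L/\overline{K})$.
This is false for an automorphism sending $u$ to $u+1$, because $\lambda s$ has a non-trivial class for every $\lambda\in L^*$.

Therefore a point $P\in A(L(w))$ which is algebraic over $K(s)$ lies in $A(\overline{K}(s))$.
Its trace is $pP$, so it is not a new point.
\end{proof}

The next lemma says that any number of these extensions can be combined without leaving the class of rational function fields.

\begin{lem}\label{compositum}
Let $M$ be a perfect field of characteristic $p$, and let $V\subset\overline{M}$ be a finite $\Gal(\overline{M}/M)$-stable subgroup.
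Let $\overline{F}_V$ be the extension of $\overline{M}(s)$ generated by elements $z_\lambda$ for $\lambda\in V$, subject to
\[
z_\lambda^p-z_\lambda=\lambda s,\qquad z_{\lambda+\mu}=z_\lambda+z_\mu .
\]
Then $\overline{F}_V/\overline{M}(s)$ is Galois with group $\Hom(V,\FF_p)$.
Moreover, let $\sigma\in\Gal(\overline{M}/M)$ act on $\overline{F}_V$ by $\sigma(s)=s$ and $\sigma(z_\lambda)=z_{\sigma(\lambda)}$.
Then the fixed field $F_V$ is a rational function field in one variable over $M$.
\end{lem}

\begin{proof}
The first assertion is Artin--Schreier theory, since the class of $\lambda s$ is non-trivial for $\lambda\neq 0$.
Thus the equations define a connected \'etale cover of the $s$-line.
They are additive, so this cover is a smooth connected unipotent group of dimension one.
The Galois action respects the group law and gives a form of $\mathbb{G}_a$ over $M$.
This form is trivial because $M$ is perfect.
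\end{proof}

\begin{prop}\label{criterion}
Let $A$ be a geometrically simple abelian variety over $K(s)$ which has a new point.
Then, for every $n$, the function field of $A^n$ embeds over $K$ into a purely transcendental extension of $K$.
\end{prop}

\begin{proof}
Let $P$ be a new point.
Choose a finite extension $M_1\subset L$ of $K(u)^{\mathrm{perf}}$ such that $P\in A(M_1(w))$.
Let $t$ be a primitive element of $M_1$ over $K(u^{p-1})^{\mathrm{perf}}$.
Replacing $t$ by $t+u^{p-1}$ if necessary, we may assume that $t$ is transcendental over $K$.
Put $M=K(t)^{\mathrm{perf}}$.
Then $\overline{M}=L$.
Since $M(u^{p-1})$ is perfect and contains $t$ and $u^{p-1}$, it equals $M_1$.

Let $\sigma_1=\mathrm{id},\ldots,\sigma_d$ be the $M$-embeddings of $M_1$ into $L$, and put $u_i=\sigma_i(u)$.
The elements $u_i^{p-1}$ are distinct, and hence so are the lines $\FF_pu_i$.
Let $V$ be the sum of these lines, and identify $w$ with $z_u\in\overline{F}_V$.
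The conjugates $P_i=\sigma_i(P)\in A(L(z_{u_i}))$ have a Galois-invariant sum
\[
Q=P_1+\cdots+P_d\in A(F_V).
\]

We claim that $Q$ is not algebraic over $K(s)$.
Put $\Gamma=\Hom(V,\FF_p)$.
The non-trivial irreducible $\QQ$-representations of $\Gamma$ correspond to the lines in $V$.
Since $P_i$ has trace zero, its image in $A(\overline{F}_V)_{\QQ}$ belongs to the isotypic component of $\FF_pu_i$.
Therefore $eQ=mP$ for some $e\in\ZZ[\Gamma]$ and some $m>0$.
If $Q$ were algebraic over $K(s)$, then so would be $eQ$ and $P$, contrary to Lemma \ref{moving}.

Now put $g=\dim A$, and take independent variables $t_{ij}$ for $1\leq i\leq n$ and $1\leq j\leq g$.
Replacing $t$ by $t_{ij}$ gives copies $V_{ij}$ and $Q_{ij}$ of $V$ and $Q$.
Apply Lemma \ref{compositum} to
\[
\widetilde{M}=K(t_{11},\ldots,t_{ng})^{\mathrm{perf}},\qquad \widetilde{V}=\sum_{i,j}V_{ij}.
\]
All the points $Q_{ij}$ are defined over $F_{\widetilde{V}}=\widetilde{M}(\widetilde{w})$, where $\widetilde{w}$ is transcendental over $\widetilde{M}$.

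The point $Q_{ij}$ is algebraic over $K(s,t_{ij})$ but not over $K(s)$.
Hence the $Q_{ij}$ are independent generic points of irreducible curves $Z_{ij}$ in $A\otimes\overline{K(s)}$.
Adding a curve to a proper irreducible closed subset of a simple abelian variety raises its dimension, since otherwise the subset would have a positive-dimensional stabilizer.
Thus $Z_{i1}+\cdots+Z_{ig}$ is the whole abelian variety, and
\[
\Bigl(\sum_jQ_{1j},\ldots,\sum_jQ_{nj}\Bigr)
\]
is a generic point of $A^n$.
So the function field of $A^n$ embeds into $\widetilde{M}(\widetilde{w})$.
It is finitely generated, and therefore lies in $K(t_{11}^{1/q},\ldots,t_{ng}^{1/q},\widetilde{w})$ for some power $q$ of $p$.
\end{proof}

In odd characteristic, new points are supplied by the following proposition.

\begin{prop}\label{product}
Let $F\in K[x,y]$, and let $C$ be a smooth projective curve over $K(s)$ birational to $F(x,y)=s$.
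Assume the following.
\begin{enumerate}
\item[\textup{(1)}] The polynomial $F-s_0\in L[x,y]$ is irreducible for every $s_0\in L$.
\item[\textup{(2)}] We have $uF=\varphi(\xi)+\psi(\eta)$ for some linear coordinates $\xi,\eta$ over $L$, where $D_\varphi$ and $D_\psi$ have positive genus and supersingular Jacobians.
\end{enumerate}
Then $\Jac(C)$ has a new point.
\end{prop}

\begin{proof}
Let $S$ be the smooth affine surface $w^p-w=uF(x,y)$ over $L$.
The group $G=\ZZ/p\ZZ$ acts on $S$, $D_\varphi$, and $D_\psi$ by deck transformations.
Let $D^\circ_\varphi$ and $D^\circ_\psi$ be the affine parts of the curves.
Adding their $z$-coordinates defines an \'etale Galois cover $D^\circ_\varphi\times D^\circ_\psi\to S$ with group $\Delta=\{(i,-i)\}\subset G\times G$.
Hence
\[
\Pic(S)_{\QQ}=\Pic(D^\circ_\varphi\times D^\circ_\psi)_{\QQ}^{\Delta}.
\]

The boundary of $D^\circ_\varphi\times D^\circ_\psi$ consists of fibers of the two projections.
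So its Picard group surjects equivariantly onto $H=\Hom(\Jac(D_\varphi),\Jac(D_\psi))$.
By supersingularity, the cycle class map
\[
H\otimes\overline{\QQ}_\ell\longrightarrow H^1(D_\varphi,\overline{\QQ}_\ell)\otimes H^1(D_\psi,\overline{\QQ}_\ell)(1)
\]
is an isomorphism.
The representation of $G$ on each $H^1$ is non-zero, has no invariants, and has rational traces.
It therefore contains every non-trivial character $\chi$ of $G$.
The tensor product of the two $\chi$-eigenspaces is fixed by $\Delta$ but not by $G\times G$.
We conclude that $G$ acts non-trivially on $\Pic(S)_{\QQ}$.

By (1), every closed fiber of $w\colon S\to\Aff^1_L$ is a principal prime divisor.
Thus $\Pic(S)$ is the Picard group of the generic fiber.
This fiber is regular, so it is an open subset of $C_{L(w)}$.
Hence $\Pic(C_{L(w)})$ surjects equivariantly onto $\Pic(S)$.
It follows that there are a divisor class $E$ on $C_{L(w)}$ and $\gamma\in G$ such that $\gamma E-E$ has infinite order.
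This class has degree zero and trace zero, so it is a new point.
\end{proof}

In each of the next three subsections, we give a family of curves of genus two which dominates $M_2$.
One of its parameters is $s$, and $K$ denotes the perfect closure of the field generated over $\FF_p$ by the others.

\subsection{Characteristic two}

\begin{lem}\label{two}
Let $p=2$. The family
\[
C\colon\ y^2+y=ax+\frac{b}{x+1}+\frac{s}{x}
\]
dominates $M_2$, and $\Jac(C)$ has a new point.
\end{lem}

\begin{proof}
The hyperelliptic map of a general curve of genus two has three branch points.
Placing them at $0$, $1$, and $\infty$ gives the displayed equation.

Choose $\kappa\in L$ with $\kappa^2+\kappa=a/u+bu/(1+u)$.
Then $R=(1/u,w+\kappa)$ is a point of $C(L(w))$.
Its Galois conjugate is $\iota R$, where $\iota$ is the hyperelliptic involution.
Hence $[R-\iota R]=[2R-K_C]$ has trace zero.
It has infinite order, because $R$ is a generic point of $C$ over $\overline{K(s)}$ and the map $R\mapsto[2R-K_C]$ is not constant.
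\end{proof}

\subsection{Characteristic three}

\begin{lem}\label{three}
Let $p=3$. The family
\[
C\colon\ y^2=f(x)+s,\qquad f(x)=x^6+a_4x^4+a_3x^3+a_2x^2+a_1x,
\]
dominates $M_2$, and $\Jac(C)$ has a new point.
\end{lem}

\begin{proof}
Let $\Phi(X,Z)$ be a square-free binary sextic over an algebraically closed field.
Euler's identity reads $X\Phi_X+Z\Phi_Z=0$, so the two derivatives have a common quartic factor.
Move one of its zeros to $[1:0]$.
Then the coefficient of $X^5Z$ vanishes, and that of $X^6$ does not, because $\Phi$ is square-free.
This proves the first assertion.

We apply Proposition \ref{product} to $F=y^2-f(x)$.
If $f+s_0$ were a square, then comparing coefficients would give $a_2=a_4^2$.
So condition (1) holds.
For condition (2), take $\varphi=-uf(x)$ and $\psi=uy^2$.
The two curves have genera three and one.
Their Jacobians are supersingular by Lemma \ref{supersingular}, since $6=3+3$, $4=3+1$, and $2=1+1$.
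\end{proof}

\subsection{Characteristic five}

In this characteristic, we vary the coefficient of $x$ rather than the constant term.

\begin{lem}\label{five}
Let $p=5$. The family
\[
C\colon\ y^2=x^6+ax^4+bx^2+sx+c^2
\]
dominates $M_2$, and $\Jac(C)$ has a new point.
\end{lem}

\begin{proof}
Let $W$ be the space of binary sextics in which the coefficients of $X^5Z$ and $X^3Z^3$ vanish.
Let $\Phi\in W$ be the homogenization of the right-hand side.
These two coefficients are $(1,4a)$ for $Z\Phi_X$ and $(2a,4b)$ for $X\Phi_Z$.
The determinant $4b-8a^2$ is non-zero.
Hence the action map from $\mathrm{GL}_2\times W$ to the space of all sextics has surjective differential at $(1,\Phi)$, and so it is dominant.
This proves the first assertion.

Substituting $y=c+xv$ and dividing by $x$, we find that $C$ is birational to $F(x,v)=s$, where
\[
F(x,v)=(xv^2-ax^3)+(2cv-bx-x^5).
\]
We check the conditions of Proposition \ref{product}.
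As a polynomial in $v$, the polynomial $F-s_0$ has coprime coefficients and discriminant
\[
4(x^6+ax^4+bx^2+s_0x+c^2).
\]
If the square of a cubic polynomial has no terms of degree five and three, then the cubic has no terms of degree two and zero.
Since $c\neq 0$, the discriminant is not a square, and condition (1) holds.

Choose $e\in L$ with $2e^2=-a$, and put $\xi=v+ex$ and $\eta=v-ex$.
Then
\[
\xi^3-\eta^3=6exv^2+2e^3x^3=e(xv^2-ax^3).
\]
The remaining part $2cv-bx-x^5$ of $F$ is an additive polynomial.
Therefore $uF=\varphi(\xi)+\psi(\eta)$, where both $\varphi$ and $\psi$ have the form
\[
\alpha T^3+\beta T+\gamma T^5\qquad(\alpha\neq 0).
\]
The corresponding curves have genus four.
The substitution $T=\tau^2$ shows that each of them is covered by a curve
\[
z^5-z=\alpha\tau^{5+1}+\beta\tau^{1+1}+\gamma\tau^{5+5}.
\]
So their Jacobians are supersingular by Lemma \ref{supersingular}, and condition (2) holds.
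\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}

\begin{proof}
Let $C$ be the curve over $K(s)$ in Lemma \ref{two}, \ref{three}, or \ref{five}, and put $A=\Jac(C)$.
The Torelli map is dominant in genus two.
Hence $A$ maps to the generic point of $\cA_2$, and in particular it is geometrically simple.
The function field of $X_{2,n}$ over $\FF_p$ embeds into that of $A^n$.
By Proposition \ref{criterion}, it embeds into a purely transcendental extension of $K$.

Now $K$ is the perfect closure of a rational function field over $\FF_p$, so it is an increasing union of such fields.
Since the function field of $X_{2,n}$ is finitely generated, it embeds into a purely transcendental extension of $\FF_p$.
\end{proof}

\section{Proof of Theorem \ref{obstruction}}\label{sec:non}

Here we prove Theorem \ref{obstruction} and then finish the proof of Theorem \ref{main}.
We first set up a version of the rational quotient of Campana \cite{Cam} and Koll\'ar--Miyaoka--Mori \cite{KMM} which involves only generic points, so that no compactification is needed.

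Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$.
All algebraic closures below are taken in $\Omega$.
The \textit{locus} of an $\Omega$-point over an algebraically closed subfield is the smallest closed subvariety defined over that subfield which contains the point.

\begin{defn}
Let $X$ be a quasi-projective variety over $k$.
We call $x\in X(\Omega)$ \textit{generic} if its locus over $k$ is $X$.
Two generic points are \textit{linked} if they lie in the image of a morphism from an open subset of $\PP^1_\Omega$ to $X_\Omega$.
Let $\sim$ be the equivalence relation on generic points generated by linking, and put
\[
d=\max_{y\sim x}\trdeg_{k(x)}k(x,y),\qquad B_x=\bigcap_{z\sim x}\overline{k(z)}.
\]
\end{defn}

The group $\Aut(\Omega/k)$ preserves $\sim$ and is transitive on generic points.
Thus $d$ does not depend on $x$.
If $X$ is uniruled, then $d>0$.

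\begin{lem}\label{quotient}
The locus $F$ of a generic point $x$ over $B_x$ has dimension $d$.
Moreover, there is $y\sim x$ such that the locus of $(x,y)$ over $B_x$ is $F\times F$.
\end{lem}

\begin{proof}
By transitivity, there is $x_0\sim x$ such that the locus $F'$ of $x$ over $\overline{k(x_0)}$ has dimension $d$.
Let $B'\supset k$ be the smallest algebraically closed field of definition of $F'$.

Given $z\sim x$, choose a point $y$ with locus $F'$ over $\overline{k(x_0,z)}$.
Then $y$ is conjugate to $x$ over $k(x_0)$, and hence $y\sim x_0\sim z$.
The locus of $y$ over $\overline{k(z)}$ contains $F'$ and has dimension at most $d$, so it equals $F'$.
Thus $B'\subset\overline{k(z)}$, and we obtain $B'\subset B_x$.

Now take $z=x$.
Then the locus of $(x,y)$ over $B'$ is $F'\times F'$.
In particular, $\overline{k(x)}\cap\overline{k(y)}=B'$.
Hence $B_x=B'$ and $F=F'$.
\end{proof}

The following lemma is a form of the argument of Bloch and Srinivas \cite{BS}, as used in \cite{Esn}.

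\begin{lem}\label{support}
Suppose that $X$ is the quotient of a smooth variety by a finite group.
Then $H^j(X)_{<1}=0$ for $j>\trdeg_kB_x$.
\end{lem}

\begin{proof}
By Lemma \ref{slope} (1), we may assume that $X$ is smooth.
By Lemma \ref{slope} (1) and (2), the groups $H^j(-)_{<1}$ of smooth models of the finitely generated subfields of $\Omega/k$ form an inductive system with injective transition maps.
Let $H^j(\Omega)_{<1}$ be its limit.
Each generic point $x$ gives an injection $x^*\colon H^j(X)_{<1}\to H^j(\Omega)_{<1}$.

Suppose that $x$ and $y$ are linked.
Spreading out the curve gives a smooth variety $T$, an open subset $U'\subset T\times\Aff^1$, a morphism $U'\to X$, and two sections $T\to U'$ which induce $x$ and $y$.
By Lemma \ref{slope} (1) and (3), every class in $H^j(U')_{<1}$ comes from $T$.
Hence $x^*=y^*$.
The same equality then holds whenever $x\sim y$.

Take $F$ and $y$ as in Lemma \ref{quotient}.
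Spread out the smooth locus of $F$, together with one of its $B_x$-points.
We obtain a smooth variety $Z$ with $\overline{k(Z)}=B_x$, a smooth morphism $\pi\colon U\to Z$ with geometrically connected fibers, a section $e$ of $\pi$, and a dominant morphism $\nu\colon U\to X$.
The pair $(x,y)$ gives a generic point of $U\times_ZU$.

Let $f\in H^j(X)_{<1}$.
Since $x^*f=y^*f$, the two pull-backs of $\nu^*f$ to $U\times_ZU$ agree.
Restricting along $(\mathrm{id},e\circ\pi)$, we get $\nu^*f=\pi^*e^*\nu^*f$.
For $j>\dim Z$, the right-hand side vanishes by Lemma \ref{slope} (4).
Thus $f=0$ by Lemma \ref{slope} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Take a generic point $a\in\cA_{g,N}(\Omega)$, and let $A$ be the corresponding abelian variety over $k(a)$.
Choose $\mathbf{x}\in A^n(\Omega)$ with locus $A^n$ over $\overline{k(a)}$.
Let $x$ be the resulting generic point of $X_{g,n}$, and put $B=B_x$.
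By Lemma \ref{support}, it is enough to prove that $B\subset\overline{k(a)}$.

An integer $n\times n$ matrix $h$ with non-zero determinant acts on $A^n$ by an isogeny, and on $X_{g,n}$ by a finite surjective morphism.
If $z\sim x$, then $hz\sim hx$ and $\overline{k(hz)}=\overline{k(z)}$.
Hence $B_{hx}\subset B$.
These algebraically closed fields have the same finite transcendence degree, so they are equal.
Choose $\sigma_h\in\Aut(\Omega/\overline{k(a)})$ with $\sigma_h(\mathbf{x})=h\mathbf{x}$.
Then $\sigma_h(B)=B_{hx}=B$.

Let $W\subset A^n$ be the locus of $\mathbf{x}$ over $\overline{B(a)}$.
We have $\sigma_h(W)=hW$, and so $hW$ and $W$ have the same degree for the product polarization.
Let $S$ be the reduced identity component of the stabilizer of $W$.
For a sufficiently large prime $r$, multiplication by $r$ maps $W$ onto $rW$ with degree $r^{2\dim S}$.
The projection formula gives
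\[
r^{2\dim W}\deg W=r^{2\dim S}\deg(rW).
\]
Therefore $\dim W=\dim S$, that is, $W=\mathbf{x}+S$.

Since the geometric endomorphism ring of $A$ is $\ZZ$, we have $S=A\otimes\Lambda$ for a primitive sublattice $\Lambda\subset\ZZ^n$.
In particular, $hS=\sigma_h(S)=S$ for all $h\in\mathrm{GL}_n(\ZZ)$.
It follows that $S=0$ or $S=A^n$.

Suppose that $S=0$.
Then $\mathbf{x}$ is algebraic over $B(a)$, and hence $\trdeg_BB(a)=d>0$ by Lemma \ref{quotient}.
Fix a projective embedding of $\cA_{g,N}$ over $k$.
The normalization of the closure of the locus of $a$ over $B$ is a polarized model of $B(a)/B$.
Together with the polarization of $A^n$, it defines a N\'eron--Tate height $\widehat{h}$ on $A^n(\overline{B(a)})$.
The automorphism $\sigma_2$ attached to twice the identity matrix fixes $a$ and preserves $B$, so it preserves this height.
Thus
\[
\widehat{h}(\mathbf{x})=\widehat{h}(\sigma_2(\mathbf{x}))=\widehat{h}(2\mathbf{x})=4\widehat{h}(\mathbf{x}),
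\]
and $\widehat{h}(\mathbf{x})=0$.

On the other hand, $A$ is not geometrically isogenous to an abelian variety defined over $B$.
Indeed, such a variety would be ordinary, so all its finite subgroup schemes over $\Omega$ would be defined over $B$, and $a$ would be a $B$-point.
Since $A$ is geometrically simple, the trace of $A^n$ to $B$ is zero over every finite extension of $B(a)$.
In this situation, every point of height zero is torsion \cite[Chapter 6, Theorem 5.4]{Lan}.
This contradicts the choice of $\mathbf{x}$.

Hence $W=A^n$.
So $\mathbf{x}$ has the same transcendence degree over $B(a)$ as over $k(a)$.
Since $B\subset\overline{k(a,\mathbf{x})}$, we conclude that $B\subset\overline{k(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Theorem \ref{obstruction} and Lemma \ref{Hecke}, it suffices to find an eigenform $F$ as in Theorem \ref{Petersen} such that $p\nmid\lambda_F(p)$ and
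\[
0<l\leq\max\{11,(p-3)/2\}.
\]

First, let $p=7$ or $13$.
The space of cusp forms of weight $\mathrm{Sym}^6\otimes\det^8$ has dimension one and corresponds to $(l,m)=(11,5)$.
The eigenvalues of its generator were computed by Faber and van der Geer \cite{FG}; see the tables in \cite{vdG} and the independent determination in \cite{CL}.
We have
\[
\lambda_F(7)=-107822000\equiv 1\pmod 7,\qquad
\lambda_F(13)=9952079500\equiv -1\pmod{13}.
\]

For the other primes, we use Saito--Kurokawa lifts.
By \eqref{eq:SK}, we need an elliptic cuspidal eigenform $f$ of level one and weight $\kappa\equiv 2\pmod 4$ with $p\nmid a_p(f)$.
Its lift has $l=(\kappa-4)/2$.

If $p=11$, take $f=\Delta E_{10}$, which has weight $22$.
Since $E_{10}\equiv 1\pmod{11}$, we have $a_{11}(f)\equiv\tau(11)=534612\equiv 1\pmod{11}$.

If $p\geq 19$ and $p\equiv 3\pmod 4$, there is a $p$-ordinary cuspidal eigenform of weight $p-1$ by \cite[Proposition 3.1]{Saw}.

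If $p\geq 17$ and $p\equiv 1\pmod 4$, the space $S_2(\Gamma_0(p))$ is non-zero, and $U_p^2=1$ on it.
By \cite[Th\'eor\`eme 11]{Ser}, its reduction modulo $p$ lies in that of $S_{p+1}(\mathrm{SL}_2(\ZZ))$, on which $T_p$ acts as $U_p$.
Hence there is a $p$-ordinary cuspidal eigenform of weight $p+1$.

In all three cases, $l$ satisfies the required bound.
\end{proof}

We close with an arithmetic consequence of Theorem \ref{main} (1).

\begin{cor}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] We have $p\leq 5$.
\item[\textup{(2)}] The prime $p$ divides $\lambda_F(p)$ for every cuspidal Hecke eigenform $F$ for $\mathrm{Sp}_4(\ZZ)$ of weight $\mathrm{Sym}^j\otimes\det^r$ with $j\geq 0$ and $r\geq 3$.
\end{enumerate}
\end{cor}

\begin{proof}
If $p\leq 5$, then $H^i(X_{2,n})_{<1}=0$ for all $i>0$ and all $n$, by Theorem \ref{main} (1) and Lemma \ref{slope}.
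Hence (2) follows from Lemma \ref{Hecke}.
For $p\geq 7$, the preceding proof exhibits a form which violates (2).
\end{proof}

\end{document}
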